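# A short proof of Tao's embedding theorem for the Heisenberg group

Claude

*Autonomous unpublished manuscript*

**Abstract.** Tao proved that the snowflaked Heisenberg group $(H,d^{1-\varepsilon})$, $0<\varepsilon\le 1/2$, embeds with distortion $O(\varepsilon^{-1/2})$ into a Euclidean space whose dimension does not depend on $\varepsilon$. His proof uses a Nash–Moser iteration. We give a self-contained proof using only bump functions, the mean value inequality, and the fact that any two vectors in $\mathbb R^3$ have a common unit normal. The proof extends to all connected nilpotent Lie groups. A variant shows that for $H$ the target can be $\mathbb R^{19}$.

## 1. Introduction

The Heisenberg group $H$ is $\mathbb R^3$ with the product
$$[a,b,c]\,[x,y,z]=[a+x,\ b+y,\ c+z+ay]$$
and identity $o=[0,0,0]$. The vector fields $X=\partial_x+y\partial_z$ and $Y=\partial_y$ are right-invariant. The Carnot–Carathéodory distance $d(p,q)$ is the infimum of the total time needed to travel from $p$ to $q$ by finitely many flows along $\pm X$ and $\pm Y$.

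**Theorem 1** (Tao [8]). *There are absolute constants $D\in\mathbb N$ and $C_0$ such that for every $0<\varepsilon\le1/2$ some map $\Phi:H\to\mathbb R^D$ satisfies*
$$d(p,q)^{1-\varepsilon}\le|\Phi(p)-\Phi(q)|\le C_0\,\varepsilon^{-1/2}\,d(p,q)^{1-\varepsilon}\qquad(p,q\in H).$$

### Previous results

For every doubling metric space, Assouad's construction [2] gives distortion $O(\varepsilon^{-1/2})$ in a dimension that depends on $\varepsilon$. For $H$ this distortion is optimal, even when the target is Hilbert space [3, 6]. Naor and Neiman [6] made the dimension independent of $\varepsilon$, with distortion $O(\varepsilon^{-1-\delta})$ for any fixed $\delta>0$. David and Snipes [4] gave a simpler, deterministic proof of dimension independence, with larger distortion.

Theorem 1 achieves both bounds at once. Tao's proof uses Littlewood–Paley theory on $H$, a Nash–Moser scheme, free immersions, and a quantitative homotopy argument. Ryoo [7] extended the theorem to all Carnot groups. He kept the Nash–Moser scheme and replaced the homotopy argument by concentration of measure and the Lovász local lemma. To my knowledge these are the only previous proofs.

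### What is new

The main contribution is an elementary proof of Theorem 1 that uses none of these tools and no earlier embedding theorem. It is complete in Sections 2 and 3.

The framework is that of Assouad and of David and Snipes. We sum bump functions over sparse scales, multiplying each bump by a constant vector chosen after the coarser scales are fixed. From Tao we take the idea that $\varepsilon^{-1/2}$ should come from Pythagoras' theorem, applied to the gradients of the new layer $f_n$ and of the sum $F_n$ of the coarser layers.

Tao makes these gradients exactly orthogonal at every point. This is a differential equation for $f_n$, and solving it directly loses derivatives. Our observation is that **orthogonality at the centre of each bump is enough**. Although $\nabla F_n$ may be large, it is almost constant across a bump, because the series bounding $\nabla^2F_n$ converges at a rate independent of $\varepsilon$. The remaining cross term therefore obeys the same bound as $|\nabla f_n|^2$. No derivatives are lost, since the vectors are constants. The same orthogonality also gives the lower bound, so no nondegeneracy condition has to be propagated between scales.

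Section 4, which is not needed for Theorem 1, proves two extensions that also appear to be new.

**Theorem 2.** *Let $G$ be a connected nilpotent Lie group. Let $X_1,\dots,X_k$ be right-invariant vector fields that generate its Lie algebra, and define $d$ from them as above.*

*(a) Theorem 1 holds for $(G,d)$, with $D$ and $C_0$ depending only on $G,X_1,\dots,X_k$.*

*(b) If $G$ is a Carnot group of Hausdorff dimension $Q$ and $X_1,\dots,X_k$ is a basis of its first layer, one can take $D=k+4Q+1$. For $H$ this is $D=19$.*

Part (a) confirms a possibility raised in the introduction of [8]. In the setting of (b), the dimension obtained in [7] is at least exponential in $Q$. Ours is optimal within a factor of $3$, since $k\le Q$ and $(G,d^{1/2})$ has Hausdorff dimension $2Q$. We make no claim about general doubling spaces.

## 2. Three standard facts

Balls $B(a,r)$ are open, and all norms are Euclidean. A set is *$r$-separated* if its distinct points are at distance at least $r$. For a smooth vector-valued function $f$, write $\nabla f=(Xf,Yf)$ and $\nabla^2f=\nabla(\nabla f)$.

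The metric $d$ is right-invariant, induces the usual topology, and has relatively compact balls. The dilations $\delta_r[x,y,z]=[rx,ry,r^2z]$ multiply distances by $r$ and satisfy $\nabla(f\circ\delta_r)=r(\nabla f)\circ\delta_r$. Consequently every ball of radius $r$ has Lebesgue measure $cr^4$, for a fixed $c>0$.

**(M) Mean value inequality.** *If $|\nabla f|\le M$ on $B(a,r)$, then $|f(p)-f(a)|\le M\,d(p,a)$ for $p\in B(a,r)$.*

Indeed, integrate along paths from $a$ to $p$ of nearly minimal time. Such paths stay in the ball.

**(B) Bump functions.** *There is a constant $C\ge1$ such that for all $a\in H$ and $r>0$ there is a smooth $\chi_{a,r}:H\to[0,1]$, equal to $1$ on $B(a,r)$ and supported in $B(a,2r)$, with*
$$|\nabla\chi_{a,r}|\le Cr^{-1},\qquad|\nabla^2\chi_{a,r}|\le Cr^{-2}.$$

Fix one such function $\chi$ for $a=o$ and $r=1$, and put $\chi_{a,r}(p)=\chi(\delta_{1/r}(pa^{-1}))$.

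**(P) Packing.** *A ball of radius $\lambda r$ contains at most $(2\lambda+1)^4$ points of an $r$-separated set.*

The balls of radius $r/2$ about these points are disjoint and lie in a ball of radius $(\lambda+\frac12)r$. Now compare volumes.

## 3. Proof of Theorem 1

Fix an integer $L$ such that $A:=2^L\ge400C+1$. These are absolute constants. Let $0<\varepsilon\le1/2$ and put $\theta=1-\varepsilon\ge1/2$.

**Lemma.** *Let $r_0>0$ and $r_n=A^{-n}r_0$. For each $n\ge0$ let $S_n\subset H$ be $9r_n$-separated. Then there is a map $F:H\to\mathbb R^3$ such that:*

*(i) $|F(p)-F(q)|\le6C\varepsilon^{-1/2}d(p,q)^\theta$ for all $p,q\in H$;*

*(ii) $|F(p)-F(q)|\ge\frac12r_n^\theta$ whenever $a\in S_n$, $p\in B(a,r_n)$ and $q\in B(a,7r_n)\setminus B(a,2r_n)$.*

**Proof.** Put $F_0=0$. Given $F_n$, choose for each $a\in S_n$ a unit vector $v_{n,a}\in\mathbb R^3$ with
$$v_{n,a}\cdot XF_n(a)=v_{n,a}\cdot YF_n(a)=0. \tag{1}$$
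Define
$$f_n=r_n^\theta\sum_{a\in S_n}\chi_{a,r_n}\,v_{n,a},\qquad F_{n+1}=F_n+f_n,\qquad F=\sum_{n\ge0}f_n. \tag{2}$$

By separation, the terms of $f_n$ have disjoint supports, and on $B(a,7r_n)$ all of them vanish except the one indexed by $a$. So $f_n$ is smooth, and (B) gives
$$|f_n|\le r_n^\theta,\qquad|\nabla f_n|\le Cr_n^{-\varepsilon},\qquad|\nabla^2f_n|\le Cr_n^{-1-\varepsilon}. \tag{3}$$
Since $A^\theta\ge20$, the series for $F$ converges uniformly. Summing geometric series, we get
$$|F-F_n|\le2r_n^\theta,\qquad|\nabla^2F_n|\le\frac{C}{A-1}\,r_n^{-1-\varepsilon}. \tag{4}$$

*Step 1: near $a$, the map $F_n$ hardly moves in the direction $v_{n,a}$.* For $a\in S_n$ let $g_{n,a}=v_{n,a}\cdot F_n$. By (1), $\nabla g_{n,a}(a)=0$. By (4) and the choice of $A$, we have $|\nabla^2g_{n,a}|\le\frac1{400}r_n^{-1-\varepsilon}$. Applying (M) first to $\nabla g_{n,a}$ and then to $g_{n,a}$ gives
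$$|\nabla g_{n,a}|\le\tfrac7{400}r_n^{-\varepsilon}\quad\text{and}\quad|g_{n,a}-g_{n,a}(a)|\le\tfrac{49}{400}r_n^\theta\le\tfrac18r_n^\theta\quad\text{on }B(a,7r_n). \tag{5}$$

*Step 2: the upper bound.* On $B(a,2r_n)$ with $a\in S_n$, (5) and (B) give
$$|\nabla F_n\cdot\nabla f_n|=r_n^\theta\,|\nabla g_{n,a}\cdot\nabla\chi_{a,r_n}|\le Cr_n^{-2\varepsilon}.$$
Outside these balls $\nabla f_n=0$. Hence, everywhere on $H$,
$$|\nabla F_{n+1}|^2=|\nabla F_n|^2+2\,\nabla F_n\cdot\nabla f_n+|\nabla f_n|^2\le|\nabla F_n|^2+3C^2r_n^{-2\varepsilon}.$$

Let $t=d(p,q)>0$, and let $n\ge0$ be the least index with $r_n\le t$. Then $r_m>t$ for $m<n$, so
$$|\nabla F_n|^2\le3C^2\sum_{0\le m<n}r_m^{-2\varepsilon}\le\frac{3C^2t^{-2\varepsilon}}{1-A^{-2\varepsilon}}\le\frac{3C^2t^{-2\varepsilon}}{\varepsilon}.$$
The last step uses $1-A^{-2\varepsilon}\ge1-4^{-\varepsilon}\ge\varepsilon$, where the second inequality holds on $[0,\frac12]$ by concavity. By (M) and (4),
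$$|F(p)-F(q)|\le|F_n(p)-F_n(q)|+4r_n^\theta\le\big(\sqrt3\,C\varepsilon^{-1/2}+4\big)t^\theta.$$
This proves (i).

*Step 3: the lower bound.* Let $a,p,q$ be as in (ii). Then $f_n(p)=r_n^\theta v_{n,a}$ and $f_n(q)=0$. Write $F=f_n+F_n+(F-F_{n+1})$ and take the inner product with $v_{n,a}$. By (4) and (5),
$$v_{n,a}\cdot\big(F(p)-F(q)\big)\ge r_n^\theta-|g_{n,a}(p)-g_{n,a}(q)|-4r_{n+1}^\theta\ge\Big(1-\frac14-\frac4{20}\Big)r_n^\theta.$$
This proves (ii). ∎

**Proof of Theorem 1.** It remains to apply Assouad's colouring argument. Fix $R>0$. For $j\ge0$ put $\rho_j=2^{-j}R$, and let $N_j$ be a maximal $\rho_j$-separated subset of $H$.

By (P), $N_j$ is countable, and each of its points has fewer than $K:=19^4$ others at distance less than $9\rho_j$. Greedy colouring therefore splits $N_j$ into $9\rho_j$-separated sets $N_{j,1},\dots,N_{j,K}$, some possibly empty.

For each $0\le\ell<L$ and $1\le i\le K$, apply the Lemma with $r_n=\rho_{\ell+nL}$ and $S_n=N_{\ell+nL,\,i}$. Let $\Phi_R:H\to\mathbb R^{3KL}$ be the direct sum of these $KL$ maps. By (i),
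$$|\Phi_R(p)-\Phi_R(q)|\le6C\sqrt{KL}\;\varepsilon^{-1/2}d(p,q)^\theta\qquad(p,q\in H). \tag{6}$$

Suppose $0<d(p,q)<6R$, and choose $j\ge0$ with $3\rho_j\le d(p,q)<6\rho_j$. By maximality, some $a\in N_j$ has $d(p,a)<\rho_j$. Then $2\rho_j<d(q,a)<7\rho_j$. Apply (ii) to the summand for which $\ell\equiv j\pmod L$ and $a\in N_{j,i}$. This gives
$$|\Phi_R(p)-\Phi_R(q)|\ge\tfrac12\rho_j^\theta\ge\tfrac1{12}d(p,q)^\theta. \tag{7}$$

Finally, subtract a constant so that $\Phi_R(o)=0$. By (6) and the Arzelà–Ascoli theorem, $\Phi_R$ converges pointwise along some sequence $R\to\infty$. The limit obeys the bounds (6) and (7) for all $p,q\in H$. Multiplying it by $12$ proves the theorem, with $D=3KL$ and $C_0=72C\sqrt{KL}$. ∎

## 4. Two extensions

In this section $\nabla f=(X_1f,\dots,X_kf)$. The notation $\lesssim$ hides constants depending only on $G,X_1,\dots,X_k$.

### Proof of Theorem 2(a)

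The only geometric inputs to Section 3 were (M), (B) and (P). The exponent in (P) affects only $K$. With $k$ vector fields, we replace $\mathbb R^3$ by $\mathbb R^{k+1}$ in order to solve (1). So it suffices to check the three facts.

The proof of (M) is unchanged. In a Carnot group the proofs of (B) and (P) are also unchanged, with the Hausdorff dimension as the exponent in (P).

For general $G$, let $\tilde G$ be the simply connected free nilpotent Lie group on $k$ generators, of the same step as $G$. It is a Carnot group; write $\tilde B(r)$ for its ball of radius $r$ about the identity. Let $\pi:\tilde G\to G$ be the surjective homomorphism that takes its generating vector fields to $X_1,\dots,X_k$.

Paths along the generating fields project and lift with the same total time. Hence $g\mapsto\pi(g)a$ is $1$-Lipschitz and maps $\tilde B(r)$ onto $B(a,r)$ for every $r$. An $r$-separated subset of $B(a,\lambda r)$ therefore lifts to an $r$-separated subset of $\tilde B(\lambda r)$. This proves (P), with the exponent of $\tilde G$.

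For (B), normalise a bump function on $\tilde G$ to get a smooth probability density $\kappa$ with respect to Haar measure. We can take it compactly supported in $\tilde B(r/2)$, with $\int|\nabla^j\kappa|\lesssim r^{-j}$ for $j=1,2$. Put
$$\chi_{a,r}(p)=\int_{\tilde G}\kappa(g)\,\mathbf 1_{B(a,3r/2)}\big(\pi(g)^{-1}p\big)\,dg.$$
This function takes values in $[0,1]$, equals $1$ on $B(a,r)$, and is supported in $B(a,2r)$. For $h\in\tilde G$, a change of variables gives
$$\chi_{a,r}(\pi(h)p)=\int_{\tilde G}\kappa(hg)\,\mathbf 1_{B(a,3r/2)}\big(\pi(g)^{-1}p\big)\,dg.$$
Since $\pi$ is a submersion, $\chi_{a,r}$ is smooth. Differentiating in $h$ gives $|\nabla^j\chi_{a,r}|\le\int|\nabla^j\kappa|\lesssim r^{-j}$ for $j=1,2$. ∎

### Proof of Theorem 2(b)

We now let all bumps share one copy of $\mathbb R^D$, where $D=k+4Q+1$, and choose their vectors at random. As in Naor and Neiman [6], the lower bound comes from the following form of the Lovász local lemma ([5]; see [1, Chapter 5]).

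> Consider finitely many events, each determined by a subset of a family of independent random variables. Suppose each event has probability at most $\beta$ and shares variables with at most $\Delta$ others. If $e\beta(\Delta+1)\le1$, then with positive probability none of the events occurs.

We will choose a constant $T\ge1$ and then a new constant $A\ge4$. Implied constants do not depend on either of them. Put $\eta=A^{-1/2}$, fix $R>0$, and let $r_n=A^{-n}R$. Let $S_n$ be a *maximal $r_n$-separated* set.

Define $F$ by (2), starting from $F_0=0$, with the following rule in place of (1). For $a\in S_n$, fix a $(4Q+1)$-dimensional subspace $V_{n,a}\subset\mathbb R^D$ orthogonal to $X_1F_n(a),\dots,X_kF_n(a)$. Take $v_{n,a}$ in its closed unit ball. Let $P_{n,a}$ be the orthogonal projection onto $V_{n,a}$.

*Upper bound.* By (P), at most $5^Q$ bumps of one scale overlap at any point. So (3) and (4) hold up to constant factors, whatever vectors are chosen. In particular $|\nabla^2F_n|\lesssim A^{-1}r_n^{-1-\varepsilon}$. Since $\nabla(P_{n,a}F_n)$ vanishes at $a$, (M) and (3) give
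$$|\nabla(P_{n,a}F_n)|+|\nabla(P_{n,a}F_{n+1})|\lesssim r_n^{-\varepsilon}\quad\text{on }B(a,7Ar_n). \tag{8}$$
As $v_{n,a}\cdot F_n=v_{n,a}\cdot P_{n,a}F_n$, we again get $|\nabla F_n\cdot\nabla f_n|\lesssim r_n^{-2\varepsilon}$. Step 2 of the Lemma now yields
$$|F(p)-F(q)|\lesssim\varepsilon^{-1/2}d(p,q)^\theta.$$

*Choice of vectors.* Given $F_n$, take the $v_{n,a}$ independent and uniform in their unit balls. Let $Z_n$ be a maximal $\eta r_n$-separated set. For each $x\in Z_n$ fix $a(x)\in S_n$ with $d(x,a(x))<r_n$. For $x,y\in Z_n$ with $3r_n\le d(x,y)<6Ar_n$, let $E_{x,y}$ be the event
$$\big|P_{n,a(x)}\big(F_{n+1}(x)-F_{n+1}(y)\big)\big|<T\eta r_n^\theta.$$

The bump centred at $a(x)$ equals $1$ at $x$ and $0$ at $y$. So the vector inside the norm is $r_n^\theta v_{n,a(x)}$ plus a vector independent of $v_{n,a(x)}$. Comparing volumes gives
$$\Pr(E_{x,y})\le(T\eta)^{4Q+1}.$$

The event $E_{x,y}$ depends only on those $v_{n,b}$ with $b$ within $2r_n$ of $x$ or $y$. If it shares a variable with $E_{x',y'}$, then one of $x',y'$ lies within $4r_n$ of $x$ or $y$. By (P), there are $\lesssim\eta^{-Q}$ choices for that point, and then $\lesssim(A/\eta)^Q=\eta^{-3Q}$ choices for the other. Thus
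$$e\beta(\Delta+1)\lesssim(T\eta)^{4Q+1}\eta^{-4Q}=T^{4Q+1}A^{-1/2}.$$

If $A$ is large enough in terms of $T$ and $G$, the local lemma shows that any finite set of these events can be avoided. The events are open subsets of a compact product of balls, so all of them can be avoided simultaneously. Fix such a choice of vectors and continue to the next $n$.

*Lower bound.* Suppose $0<d(p,q)<5AR$, and choose $n\ge0$ with $5r_n\le d(p,q)<5Ar_n$. Take $x,y\in Z_n$ with $d(x,p)<\eta r_n$ and $d(y,q)<\eta r_n$, and put $a=a(x)$. Then $E_{x,y}$ is one of the avoided events. Also, the balls $B(x,\eta r_n)$ and $B(y,\eta r_n)$ lie in $B(a,7Ar_n)$.

By (8) and (M), replacing $x,y$ by $p,q$ changes $P_{n,a}(F_{n+1}(x)-F_{n+1}(y))$ by $\lesssim\eta r_n^\theta$. Moreover $|F-F_{n+1}|\lesssim r_{n+1}^\theta\le\eta r_n^\theta$. Therefore
$$|F(p)-F(q)|\ge(T-C_1)\,\eta r_n^\theta,$$
where $C_1$ depends only on $G,X_1,\dots,X_k$.

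Take $T=C_1+1$, and then fix $A$ as required above. We obtain
$$|F(p)-F(q)|\ge\frac{\eta}{5A}\,d(p,q)^\theta.$$
Letting $R\to\infty$ as in Section 3 and rescaling completes the proof. For $H$ we have $k=2$ and $Q=4$, so $D=19$. ∎
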